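\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\renewcommand{\theenumii}{\roman{enumii}}
\renewcommand{\labelenumii}{\textnormal{(\theenumii)}}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathsf{X}_{0}}
\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\gcb}{\Gamma_{c}(G;\B)}
\newcommand{\hcc}{\Gamma_{c}(H;\CC)}
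\newcommand{\hg}{\lambda_{G}}
\newcommand{\hh}{\lambda_{H}}
\newcommand{\lip}[2]{{}_{\B}\langle #1,#2\rangle}
\newcommand{\rip}[2]{\langle #1,#2\rangle_{\CC}}
\newcommand{\Lip}[2]{{}_{G}\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Rip}[2]{\langle\!\langle #1,#2\rangle\!\rangle_{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Equivalence without Disintegration]{The Equivalence Theorem for
  Fell Bundles without Disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Muhly and Williams that
  equivalent Fell bundles over groupoids have Morita equivalent full
  \cs-algebras.  The disintegration theorem is replaced by one
  estimate for the $I$-norm, and the special approximate identities
  are replaced by cut-off functions.  No countability or separability
  hypotheses are needed.
\end{abstract}

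\maketitle
\tableofcontents

\section*{Introduction}

Many imprimitivity theorems are instances of one principle: an
equivalence of groupoids induces a Morita equivalence of the associated
\cs-algebras.  This was proved for groupoid \cs-algebras by Muhly,
Renault and Williams \cite{MRW}, and for groupoid crossed products by
Renault \cite{Ren}.  Yamagami \cite{Yam} proposed a version for Fell
bundles.  Muhly and Williams proved it, for upper semicontinuous
bundles, in \cite[Theorem~6.4]{MW}.  Their theorem is the subject of
this paper.

The bimodule is easy to write down.  The work lies in showing that its
inner products are positive and full, and that its actions are bounded
for the universal norms.  In \cite{MW}, positivity and fullness come
from approximate identities which are sums of inner products
\cite[Proposition~6.10]{MW}.  Boundedness comes from a disintegration
theorem for densely defined representations \cite[Theorem~4.13]{MW},
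whose proof occupies much of that paper.

Later work has extended the theorem and improved its tools.  The
reduced algebras are treated by Moutuou and Tu \cite{MT} and by Sims
and Williams \cite{SW}, and unsaturated bundles over groups by Abadie
and Ferraro \cite{AF}.  Closest to our purpose is the work of Buss,
Holkar and Meyer.  In \cite{BHM1} they replace measurable
disintegration by a universal property formulated with Hilbert modules,
and so remove second countability from the scalar equivalence theorem.
In \cite{BHM2} they extend the universal property to Fell bundles.  In
particular, they show that a densely defined representation which is
continuous in the inductive limit topology is bounded by the $I$-norm.
This result can take the place of \cite[Theorem~4.13]{MW}, but it is
itself a disintegration theorem, and it leaves positivity and fullness
to be proved.

We show that no theorem of this kind is needed.  The matrix
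coefficients of a general densely defined representation are only
assumed to be continuous in the inductive limit topology.  Those which
come from an equivalence satisfy the stronger estimate
\[
  \|\Rip{\xi}{f\cdot\xi}\|_{I}\le M_{\xi}\|f\|_{I},
\]
as one sees by changing the order of integration.  If $\|f\|_{I}<1$,
then the binomial series provides approximate square roots of
$1-f^{*}*f$ in the $I$-norm, and the estimate together with positivity
shows that $f$ acts contractively.  For positivity we use a cut-off
function to exhibit $\Rip{\xi}{\xi}$ as a limit of sums of squares.  A
second cut-off function gives fullness.  We construct no approximate
identity, and no representation is ever decomposed.

Each of these devices has a history.  The binomial series is the
classical tool for positive functionals on Banach $*$-algebras
\cite[\S2.1]{Dix}.  The estimate is a case of the submultiplicativity
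of the $I$-norm on the linking bundle of \cite{MT,SW}, and Paravicini
\cite[\S5]{Par} used norms of this kind on linking groupoids to obtain
Morita equivalences of Banach algebras.  Embedding a module over a
proper groupoid in a standard module by means of a cut-off function is
a familiar step in equivariant $K$-theory; see \cite{Tu}, for example.
The argument with Gram matrices in Section~\ref{sec:pos} is the usual
one for interior tensor products \cite[Chapter~4]{Lan}.  Our
contribution is to show that together they prove the equivalence
theorem for the full \cs-algebras.

Groupoids, and the spaces on which they act, are locally compact and
Hausdorff.  The groupoids $G$ and $H$ have left Haar systems
$\{\hg^{u}\}$ and $\{\hh^{v}\}$.  Banach bundles are upper
semicontinuous and, as in \cite{MW}, have enough sections.  Nothing is
assumed to be second countable or separable.  A sequence of sections
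\emph{converges inductively} if it converges uniformly and the supports
lie in a single compact set.  A subspace is \emph{inductively dense} if
every compactly supported section is the limit of such a sequence from
the subspace.

Section~\ref{sec:prelim} recalls the \cs-algebra of a Fell bundle, and
Section~\ref{sec:equiv} recalls equivalences and states the theorem.
The proof is in Section~\ref{sec:proof}, apart from positivity, which
is proved in Section~\ref{sec:pos}.  Appendix~\ref{app} contains two
standard lemmas on sections, with proofs.  Beyond these we use only
textbook facts about Banach bundles and Hilbert modules.

\section{Preliminaries}
\label{sec:prelim}

We write $B(x)$ for the fibre of a bundle $\B$ over $x$, and similarly
for other bundles.  The definitions in this section are those of
\cite[\S1]{MW}, without the separability assumptions.

\begin{definition}
  A \emph{Fell bundle} over $G$ is a Banach bundle $\B$ over $G$ with a
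  continuous associative multiplication, made up of bilinear maps
  $B(x)\times B(y)\to B(xy)$, and a continuous involution, made up of
  conjugate linear maps $B(x)\to B(x^{-1})$, such that
  \begin{enumerate}
  \item $(ab)^{*}=b^{*}a^{*}$ whenever $ab$ is defined,
  \item the fibres over units are \cs-algebras, and
  \item the inner products $ab^{*}$ and $a^{*}b$ make each $B(x)$ into
    a $B(r(x))$--$B(s(x))$-imprimitivity bimodule.
  \end{enumerate}
\end{definition}

It follows that $\|b^{*}\|=\|b\|$ and
$\|ab\|^{2}=\|b^{*}(a^{*}a)b\|\le\|a\|^{2}\|b\|^{2}$.  The space $\gcb$
of compactly supported continuous sections is a $*$-algebra under
\[
  f*g(x)=\int_{G}f(y)g(y^{-1}x)\,d\hg^{r(x)}(y),\qquad
  f^{*}(x)=f(x^{-1})^{*};
\]
the product is continuous by Lemma~\ref{lem-int}.  Put
\[
  N(f)=\sup_{u\in\go}\int_{G}\|f(x)\|\,d\hg^{u}(x),\qquad
  \|f\|_{I}=\max\{N(f),N(f^{*})\}.
\]
Fubini's theorem\footnote{The norm of a compactly supported section is
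  upper semicontinuous, so it is the infimum of a decreasing net of
  compactly supported continuous functions.  Radon integrals respect
  such infima.  Hence Fubini's theorem applies to these functions and
  their products without countability hypotheses.} and left invariance
give
\[
  \int_{G}\|f*g\|\,d\hg^{u}\le
  \int_{G}\|f(y)\|\int_{G}\|g(x)\|\,d\hg^{s(y)}(x)\,d\hg^{u}(y)
  \le N(f)N(g).
\]
Thus $\|\cdot\|_{I}$ makes $\gcb$ into a normed $*$-algebra.

The \emph{universal norm} $\|f\|$ is the supremum of $\|L(f)\|$ over all
nondegenerate $*$-representations $L$ of $\gcb$ on Hilbert space which
satisfy $\|L(g)\|\le\|g\|_{I}$ for all $g$.  The completion for this
norm is $\cs(G,\B)$.  Allowing degenerate $L$ does not change the
supremum, since we can restrict to the essential subspace.  Since
$\|f\|\le\|f\|_{I}$, inductive convergence implies convergence in
$\cs(G,\B)$.

\begin{remark}
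  It follows from the disintegration theorems of \cite{MW,BHM2} that
  the representations which are continuous in the inductive limit
  topology give the same supremum.  We neither use nor reprove this
  fact.
\end{remark}

\section{Equivalence of Fell Bundles}
\label{sec:equiv}

A \emph{$(G,H)$-equivalence} is a space $T$ with commuting free and
proper actions of $G$ on the left and $H$ on the right, whose moment
maps $r:T\to\go$ and $s:T\to\ho$ are open surjections with the
$H$-orbits and the $G$-orbits, respectively, as their fibres.  Let
\[
  T*H=\{(t,h):s(t)=r(h)\},\qquad T*_{r}T=\{(t,t'):r(t)=r(t')\}.
\]
Then $(t,h)\mapsto(t,th)$ is a homeomorphism of $T*H$ onto $T*_{r}T$.

\begin{definition}[{\cite[Definition~6.1]{MW}}]
  \label{def-equiv}
  Let $\B$ and $\CC$ be Fell bundles over $G$ and $H$.  A
  \emph{$\B$--$\CC$-equivalence} is a Banach bundle $\E$ over a
  $(G,H)$-equivalence $T$ with the following
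  structure.\footnote{The first inequality in (a) is printed as an
    equality in \cite{MW}; the misprint is corrected in \cite{SW}.  The
    continuity in (b) is tacit in the definition given in \cite{MW},
    and is used in \S7 of that paper.}
  \begin{enumerate}
  \item There are continuous, associative and commuting actions of $\B$
    and $\CC$, made up of bilinear maps $B(x)\times E(t)\to E(xt)$ and
    $E(t)\times C(h)\to E(th)$, with $\|be\|\le\|b\|\|e\|$ and
    $\|ec\|\le\|e\|\|c\|$.
  \item There are continuous inner products, made up of sesquilinear
    maps
    \begin{align*}
      \lip{\cdot}{\cdot}&:E(xt)\times E(t)\to B(x),\\
      \rip{\cdot}{\cdot}&:E(t)\times E(th)\to C(h),
    \end{align*}
    for which the following hold wherever they are defined:
    \begin{enumerate}
    \item $\lip{e}{e'}^{*}=\lip{e'}{e}$ and
      $\rip{e}{e'}^{*}=\rip{e'}{e}$;
    \item $\lip{be}{e'}=b\,\lip{e}{e'}$ and
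      $\rip{e}{e'c}=\rip{e}{e'}\,c$;
    \item $\lip{e}{e'}\,e''=e\,\rip{e'}{e''}$.
    \end{enumerate}
  \item These operations make each Banach space $E(t)$ into a
    $B(r(t))$--$C(s(t))$-imprimitivity bimodule.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem-fibre}
  Let $(t,h)\in T*H$.
  \begin{enumerate}
  \item $\|\rip{e}{e'}\|\le\|e\|\|e'\|$ for $e\in E(t)$ and
    $e'\in E(th)$.
  \item $\rip{E(t)}{E(th)}$ spans a dense subspace of $C(h)$.
  \item $E(t)C(h)$ spans a dense subspace of $E(th)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $c=\rip{e}{e'}$.  Then $c^{*}c=\rip{e'}{ec}$, and the
  Cauchy--Schwarz inequality in $E(th)$ gives
  $\|c\|^{2}\le\|e'\|\|e\|\|c\|$.  This proves (a).  The sets in (b)
  and (c) contain, respectively,
  \[
    \rip{E(t)}{E(t)}\,C(h)\quad\text{and}\quad
    E(t)\,\rip{E(t)}{E(th)}=\lip{E(t)}{E(t)}\,E(th).
  \]
  These have dense span because $E(t)$ is full on both sides and
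  Hilbert modules are nondegenerate.
\end{proof}

The Haar systems induce measures on the fibres of $r$ and $s$.  For
$t\in T$, let $\alpha^{r(t)}$ be the image of $\hh^{s(t)}$ under
$h\mapsto th$, and let $\beta_{s(t)}$ be the image of $\hg^{r(t)}$ under
$x\mapsto x^{-1}t$.  By left invariance, these measures depend only on
$r(t)$ and on $s(t)$, respectively.  Because the actions commute,
\begin{equation}
  \label{eq-inv}
  \int_{T}\phi(th)\,d\beta_{r(h)}(t)=\int_{T}\phi(t)\,d\beta_{s(h)}(t).
\end{equation}

\begin{lemma}
  \label{lem-cutoff}
  For $\phi\in C_{c}(T)$, the function
  $\alpha(\phi)(u)=\int_{T}\phi\,d\alpha^{u}$ belongs to $C_{c}(\go)$.
  For each compact $K\subset\go$, there is a \emph{cut-off function}
  $\chi\in C_{c}(T)$ with $\chi\ge0$ and $\alpha(\chi)=1$ on $K$.  The
  same statements hold for $\beta$ and $\ho$.
\end{lemma}

\begin{proof}
  If $\psi\in C_{c}(T)$, then $(t,h)\mapsto\psi(t)\phi(th)$ has compact
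  support in $T*H$ by properness.  So $\psi\cdot(\alpha(\phi)\circ r)$
  is continuous by Lemma~\ref{lem-int}.  As $\psi$ is arbitrary and $r$
  is an open surjection, $\alpha(\phi)$ is continuous.  It vanishes off
  $r(\supp\phi)$.

  Every $\alpha^{u}$ is nonzero.  By compactness, a finite sum $\phi$ of
  nonnegative functions in $C_{c}(T)$ satisfies $\alpha(\phi)\ge1$ on
  $K$.  Take $\chi=\phi/\max\{1,\alpha(\phi)\circ r\}$.  The argument
  for $\beta$ is the same.
\end{proof}

Here is the theorem of Muhly and Williams, with the countability
hypotheses removed.

\begin{thm}[Equivalence Theorem]
  \label{thm-main}
  Let $\B$ and $\CC$ be Fell bundles over groupoids $G$ and $H$ with
  Haar systems, and let $\E$ be a $\B$--$\CC$-equivalence over $T$.
  For $f\in\gcb$, $g\in\hcc$ and $\xi,\eta\in\X:=\Gamma_{c}(T;\E)$, set
  \begin{align}
    f\cdot\xi(t)&=\int_{G}f(x)\xi(x^{-1}t)\,d\hg^{r(t)}(x),
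    \label{eq-left}\\
    \xi\cdot g(t)&=\int_{H}\xi(th)g(h^{-1})\,d\hh^{s(t)}(h),
    \label{eq-right}\\
    \Lip{\xi}{\eta}(x)&=\int_{H}\lip{\xi(xth)}{\eta(th)}\,
    d\hh^{s(t)}(h),\label{eq-lip}\\
    \Rip{\xi}{\eta}(h)&=\int_{G}\rip{\xi(x^{-1}t)}{\eta(x^{-1}th)}\,
    d\hg^{r(t)}(x),\label{eq-rip}
  \end{align}
  where $t$ is any point with $r(t)=s(x)$ in \eqref{eq-lip}, and any
  point with $s(t)=r(h)$ in \eqref{eq-rip}.  These operations make $\X$
  into a $\cs(G,\B)$--$\cs(H,\CC)$-pre-imprimitivity bimodule.  In
  particular, the two \cs-algebras are Morita equivalent.
\end{thm}

The inner products do not depend on the choice of $t$, because they can
be written as
\begin{align}
  \Lip{\xi}{\eta}(x)&=\int_{T}\lip{\xi(xt)}{\eta(t)}\,
  d\alpha^{s(x)}(t),\notag\\
  \Rip{\xi}{\eta}(h)&=\int_{T}\rip{\xi(t)}{\eta(th)}\,
  d\beta_{r(h)}(t).\label{eq-rip2}
\end{align}

\begin{remark}
  \label{rem-sym}
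  The two sides of the theorem can be interchanged.  Let $\bar T$ be a
  copy of $T$ with the actions $h\bar t=\overline{th^{-1}}$ and
  $\bar tx=\overline{x^{-1}t}$.  The conjugate bundle $\bar\E$ over
  $\bar T$ is a $\CC$--$\B$-equivalence, with
  $c\bar e=\overline{ec^{*}}$, with $\bar eb=\overline{b^{*}e}$, and with
  the two inner products exchanged.  Put
  $\bar\xi(\bar t)=\overline{\xi(t)}$.  Then
  $\overline{\xi\cdot g}=g^{*}\cdot\bar\xi$ and
  $\overline{f\cdot\xi}=\bar\xi\cdot f^{*}$.  By \eqref{eq-inv} and its
  analogue for $\alpha$, the left and right inner products of $\bar\xi$
  and $\bar\eta$ are $\Rip{\xi}{\eta}$ and $\Lip{\xi}{\eta}$.  Hence
  every statement that we prove for one side holds for the other.
\end{remark}

\begin{example}
  If $T=G=H$ and $\E=\B=\CC$, then the actions are given by convolution
  and $\Rip{\xi}{\eta}=\xi^{*}*\eta$.  In this case $\Rip{\xi}{\xi}$ is
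  a square, and
  $\|\Rip{\xi}{f\cdot\xi}\|_{I}\le\|\xi\|_{I}^{2}\|f\|_{I}$.
\end{example}

The proof consists mainly in finding the analogues of these two facts
for a general equivalence.  The analogue of the second is
Lemma~\ref{lem-est}.  The analogue of the first is the next result,
which is proved in Section~\ref{sec:pos} independently of
Section~\ref{sec:proof}.

\begin{prop}
  \label{prop-pos}
  For each $\xi\in\X$, there is a sequence of finite sums
  $\sum_{l}w_{l}^{*}*w_{l}$, with $w_{l}\in\hcc$, which converges
  inductively to $\Rip{\xi}{\xi}$.  In particular,
  $\Rip{\xi}{\xi}\ge0$ in $\cs(H,\CC)$.
\end{prop}

\section{Proof of the Main Theorem}
\label{sec:proof}

The integrands in \eqref{eq-left}, \eqref{eq-right} and \eqref{eq-rip2}
are jointly continuous and compactly supported; for \eqref{eq-rip2} this
uses properness.  By Lemmas \ref{lem-int}, \ref{lem-fibre}(a)
and~\ref{lem-cutoff}, and by symmetry, all four operations take values
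in the appropriate spaces of compactly supported continuous sections,
and they preserve inductive convergence in each variable.

To say that $\X$ is a pre-imprimitivity bimodule
\cite[Definition~3.9]{RW} is to say that it is a bimodule for $\gcb$ and
$\hcc$ for which the following conditions and their mirror images hold.
\begin{itemize}
\item[IB1:] $\Rip{\eta}{\xi}^{*}=\Rip{\xi}{\eta}$,
  $\Rip{\xi}{\eta\cdot g}=\Rip{\xi}{\eta}*g$, and $\Rip{\xi}{\xi}\ge0$
  in $\cs(H,\CC)$.
\item[IB2:] The ideal of $\hcc$ spanned by the inner products is dense
  in $\cs(H,\CC)$.
\item[IB3:] $\Rip{f\cdot\xi}{f\cdot\xi}\le\|f\|^{2}\Rip{\xi}{\xi}$ in
  $\cs(H,\CC)$.
\item[IB4:] $\Lip{\xi}{\eta}\cdot\zeta=\xi\cdot\Rip{\eta}{\zeta}$.
\end{itemize}
Such a bimodule completes to an imprimitivity bimodule
\cite[Proposition~3.12]{RW}.  By Remark~\ref{rem-sym}, the mirror images
need no separate proof.

We begin with the algebraic identities.  We use Fubini's theorem, and
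the fact that bounded linear and conjugate linear maps between fibres
commute with integrals.  Both $(f\cdot\xi)\cdot g$ and
$f\cdot(\xi\cdot g)$ take the value
\[
  \int_{G}\int_{H}f(x)\xi(x^{-1}th)g(h^{-1})\,
  d\hh^{s(t)}(h)\,d\hg^{r(t)}(x)
\]
at $t$.  By left invariance, both $(\xi\cdot g)\cdot g'$ and
$\xi\cdot(g*g')$ take the value
\[
  \int_{H}\int_{H}\xi(tk)g(k^{-1}h)g'(h^{-1})\,
  d\hh^{s(t)}(k)\,d\hh^{s(t)}(h).
\]
Thus $\X$ is a bimodule.  Next, \eqref{eq-inv} gives
\[
  \Rip{\eta}{\xi}(h^{-1})^{*}
  =\int_{T}\rip{\xi(th^{-1})}{\eta(t)}\,d\beta_{s(h)}(t)
  =\Rip{\xi}{\eta}(h),
\]
and both $\Rip{\xi}{\eta\cdot g}$ and $\Rip{\xi}{\eta}*g$ take the value
\[
  \int_{T}\int_{H}\rip{\xi(t)}{\eta(thk)}\,g(k^{-1})\,
  d\hh^{s(h)}(k)\,d\beta_{r(h)}(t)
\]
at $h$.  Together with Proposition~\ref{prop-pos}, this gives IB1.

For IB4, fix $t$.  Compute $\Lip{\xi}{\eta}(x)$ from the base point
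$x^{-1}t$, and $\Rip{\eta}{\zeta}(h^{-1})$ from the base point $th$.
The two sides of IB4 at $t$ are then the integrals, for
$d\hh^{s(t)}(h)\,d\hg^{r(t)}(x)$, of
\[
  \lip{\xi(th)}{\eta(x^{-1}th)}\,\zeta(x^{-1}t)\quad\text{and}\quad
  \xi(th)\,\rip{\eta(x^{-1}th)}{\zeta(x^{-1}t)}.
\]
These agree by Definition~\ref{def-equiv}(b)(iii).

The inner products span an ideal by IB1, so the next lemma gives IB2.

\begin{lemma}
  \label{lem-full}
  The sections $\Rip{\xi}{\eta}$ span an inductively dense subspace of
  $\hcc$.
\end{lemma}

\begin{proof}
  Identify $T*H$ with the closed subset $T*_{r}T$ of $T\times T$, and
  pull $\CC$ back along $(t,h)\mapsto h$.  By Lemmas \ref{lem-dense}
  and~\ref{lem-fibre}(b), the sections
  \begin{equation}
    \label{eq-kernel}
    (t,h)\mapsto\rip{\xi(t)}{\eta(th)}
  \end{equation}
  of the pull-back span an inductively dense subspace.  Given
  $g\in\hcc$, choose a cut-off function $\chi$ with $\beta(\chi)=1$ on
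  $r(\supp g)$, and approximate $(t,h)\mapsto\chi(t)g(h)$ by sums of
  sections \eqref{eq-kernel}.  Integration against $d\beta_{r(h)}(t)$
  preserves inductive convergence by Lemma~\ref{lem-int}.  It takes
  $\chi(t)g(h)$ to $g(h)$, and \eqref{eq-kernel} to
  $\Rip{\xi}{\eta}(h)$.
\end{proof}

As a consequence, we have
\begin{equation}
  \label{eq-adj}
  \Rip{f\cdot\xi}{\eta}=\Rip{\xi}{f^{*}\cdot\eta}.
\end{equation}
Indeed, if $f=\Lip{\zeta}{\omega}$, then both sides equal
$\Rip{\xi}{\omega}*\Rip{\zeta}{\eta}$ by IB1 and IB4.  Such $f$ span an
inductively dense subspace of $\gcb$ by the mirror image of
Lemma~\ref{lem-full}.

It remains to prove IB3.  The following estimate takes the place of the
disintegration theorem.

\begin{lemma}
  \label{lem-est}
  For each $\xi\in\X$ there is a constant $M_{\xi}$ such that
  \[
    \|\Rip{\xi}{f\cdot\xi}\|_{I}\le M_{\xi}\|f\|_{I}
    \quad\text{for all $f\in\gcb$.}
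  \]
\end{lemma}

\begin{proof}
  Choose $\phi\in C_{c}(T)$ with $\|\xi(t)\|\le\phi(t)$ for all $t$, and
  put $M_{\xi}=\|\alpha(\phi)\|_{\infty}\|\beta(\phi)\|_{\infty}$.  For
  $v\in\ho$, Lemma~\ref{lem-fibre}(a) and Fubini's theorem give
  \begin{multline*}
    \int_{H}\|\Rip{\xi}{f\cdot\xi}(h)\|\,d\hh^{v}(h)\\
    \le\int_{T}\phi(t)\int_{G}\|f(x)\|\int_{H}\phi(x^{-1}th)\,
    d\hh^{v}(h)\,d\hg^{r(t)}(x)\,d\beta_{v}(t).
  \end{multline*}
  The innermost integral is $\alpha(\phi)(s(x))$.  Hence
  $N(\Rip{\xi}{f\cdot\xi})\le M_{\xi}N(f)$.  By \eqref{eq-adj}, the
  adjoint of $\Rip{\xi}{f\cdot\xi}$ is $\Rip{\xi}{f^{*}\cdot\xi}$, so
  the same inequality for $f^{*}$ finishes the proof.
\end{proof}

Suppose that $\|f\|_{I}<1$, and let $a=f^{*}*f$.  Adjoin an identity to
$\gcb$, and let it act as the identity on $\X$.  Let $p_{n}$ be the
Taylor polynomial of degree $n$ of $\sqrt{1-z}$ at $0$, and set
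\[
  b_{n}=p_{n}(a),\qquad d_{n}=b_{n}^{2}-(1-a).
\]
Then $b_{n}$ is self-adjoint, and $d_{n}\in\gcb$ because $p_{n}(0)=1$.
Since $\|a\|_{I}<1$, the binomial series at $a$ converges absolutely in
the unitization of the $I$-norm completion, and the square of its sum is
$1-a$.  Therefore $\|d_{n}\|_{I}\to0$.  By Proposition~\ref{prop-pos}
and \eqref{eq-adj},
\[
  0\le\Rip{b_{n}\cdot\xi}{b_{n}\cdot\xi}
  =\Rip{\xi}{\xi}-\Rip{f\cdot\xi}{f\cdot\xi}+\Rip{\xi}{d_{n}\cdot\xi}
\]
in $\cs(H,\CC)$.  The last term tends to zero by Lemma~\ref{lem-est}.
Thus $\Rip{f\cdot\xi}{f\cdot\xi}\le\Rip{\xi}{\xi}$, and by scaling
\begin{equation}
  \label{eq-Ibound}
  \Rip{f\cdot\xi}{f\cdot\xi}\le\|f\|_{I}^{2}\,\Rip{\xi}{\xi}
  \quad\text{for all $f\in\gcb$.}
\end{equation}

Finally, let $\rho$ be a state of $\cs(H,\CC)$, and form the Hausdorff
completion of $\X$ for the positive form $\rho(\Rip{\cdot}{\cdot})$.  By
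\eqref{eq-adj} and \eqref{eq-Ibound}, the left action defines a
$*$-representation $L$ of $\gcb$ on this Hilbert space with
$\|L(f)\|\le\|f\|_{I}$.  The definition of the universal norm now gives
$\|L(f)\|\le\|f\|$.  That is,
\[
  \rho\bigl(\|f\|^{2}\Rip{\xi}{\xi}-\Rip{f\cdot\xi}{f\cdot\xi}\bigr)\ge0.
\]
As $\rho$ is arbitrary, IB3 follows.  This proves
Theorem~\ref{thm-main}, subject to Proposition~\ref{prop-pos}.\qed

\section{Proof of Proposition~\ref{prop-pos}}
\label{sec:pos}

Let $\mathcal{S}$ be the space of compactly supported continuous
sections of the pull-back of $\E$ along the action map $T*H\to T$.  Thus
$F(t,k)\in E(tk)$ for $F\in\mathcal{S}$.  Define
\begin{equation}
  \label{eq-Q}
  Q(F)(h)=\int_{H}\int_{T}\rip{F(t,k^{-1})}{F(t,k^{-1}h)}\,
  d\beta_{s(k)}(t)\,d\hh^{r(h)}(k).
\end{equation}
The integrand is continuous and takes values in $C(h)$.  If $F$ is
supported in $K_{T}\times K_{H}$, then the integrand vanishes unless
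$t\in K_{T}$, $k\in K_{H}^{-1}$ and $h\in K_{H}^{-1}K_{H}$.  So
Lemma~\ref{lem-fibre}(a) and two applications of Lemma~\ref{lem-int}
show that $Q$ maps $\mathcal{S}$ into $\hcc$ and preserves inductive
convergence.  We evaluate $Q$ on two kinds of section.

\begin{lemma}
  \label{lem-Q1}
  For each $\xi\in\X$ there is an $F\in\mathcal{S}$ with
  $Q(F)=\Rip{\xi}{\xi}$.
\end{lemma}

\begin{proof}
  Choose a cut-off function $\chi$ with $\alpha(\chi)=1$ on
  $r(\supp\xi)$, and let
  \[
    F(t,k)=\chi(t)^{1/2}\xi(tk).
  \]
  This has compact support by properness.  Using \eqref{eq-inv} to
  replace $t$ by $tk$, and then Fubini's theorem, we obtain
  \begin{align*}
    Q(F)(h)&=\int_{H}\int_{T}\chi(t)\rip{\xi(tk^{-1})}{\xi(tk^{-1}h)}\,
    d\beta_{s(k)}(t)\,d\hh^{r(h)}(k)\\
    &=\int_{H}\int_{T}\chi(tk)\rip{\xi(t)}{\xi(th)}\,
    d\beta_{r(h)}(t)\,d\hh^{r(h)}(k)\\
    &=\int_{T}\alpha(\chi)(r(t))\,\rip{\xi(t)}{\xi(th)}\,
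    d\beta_{r(h)}(t)\\
    &=\Rip{\xi}{\xi}(h).\qedhere
  \end{align*}
\end{proof}

\begin{lemma}
  \label{lem-Q2}
  Let $F(t,k)=\sum_{i=1}^{n}\zeta_{i}(t)g_{i}(k)$, with
  $\zeta_{i}\in\X$ and $g_{i}\in\hcc$.  Then
  $Q(F)=\sum_{l=1}^{n}w_{l}^{*}*w_{l}$ for some $w_{l}\in\hcc$.
\end{lemma}

\begin{proof}
  Let $D$ be the \cs-algebra $\Gamma_{0}(\ho;\CC)$.  By
  Lemma~\ref{lem-int},
  \[
    m_{ij}(v)=\int_{T}\rip{\zeta_{i}(t)}{\zeta_{j}(t)}\,d\beta_{v}(t)
  \]
  defines a matrix $m\in M_{n}(D)$.  The Gram matrix of finitely many
  vectors in a Hilbert module is positive \cite[Lemma~2.65]{RW}, so each
  $m(v)$ is positive in $M_{n}(C(v))$.  Since $M_{n}(D)$ embeds in
  $\prod_{v}M_{n}(C(v))$, it follows that $m\ge0$.  Write $m=d^{*}d$
  with $d\in M_{n}(D)$, and put
  \[
    w_{l}(k)=\sum_{j}d_{lj}(r(k))\,g_{j}(k).
  \]
  Then $w_{l}\in\hcc$.  Since
  $\rip{ec}{e'c'}=c^{*}\rip{e}{e'}\,c'$, the inner integral in
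  \eqref{eq-Q} equals
  \[
    \sum_{i,j}g_{i}(k^{-1})^{*}\,m_{ij}(s(k))\,g_{j}(k^{-1}h)
    =\sum_{l}w_{l}(k^{-1})^{*}\,w_{l}(k^{-1}h).
  \]
  Integrating over $k$ gives $\sum_{l}w_{l}^{*}*w_{l}(h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pos}]
  Write $\Rip{\xi}{\xi}=Q(F)$ as in Lemma~\ref{lem-Q1}.  By Lemmas
  \ref{lem-dense} and~\ref{lem-fibre}(c), there are sections $F_{n}$ of
  the form in Lemma~\ref{lem-Q2} which converge inductively to $F$.
  Each $Q(F_{n})$ is a finite sum of squares, and $Q(F_{n})\to Q(F)$
  inductively.
\end{proof}

\appendix

\section{Upper Semicontinuous Banach Bundles}
\label{app}

An \emph{upper semicontinuous Banach bundle} over $X$ is a continuous
open surjection $\A\to X$ whose fibres $A(x)$ are Banach spaces, such
that the linear operations are continuous, the norm is upper
semicontinuous, and $a_{i}\to0_{x}$ whenever $a_{i}\in A(x_{i})$,
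$x_{i}\to x$ and $\|a_{i}\|\to0$.  We use the following basic facts; see
\cite{DG} or \cite[Appendix~C]{Wil}.  The relative topology on a fibre
is the norm topology.  Pull-backs are again such bundles.  The
continuous sections form a module over the continuous functions, and
they are closed under uniform limits.  Our assumption that there are
enough sections means that every point of $\A$ lies on a continuous
section, which can be taken to have compact support.

Below, $X$, $Y$ and $U$ are locally compact Hausdorff spaces, and
$\phi\otimes\psi$ is the function $(x,y)\mapsto\phi(x)\psi(y)$.

\begin{lemma}
  \label{lem-dense}
  Let $\A$ be a Banach bundle over a closed subset $Z$ of $X\times Y$.
  Let $V$ be a subspace of $\Gamma_{c}(Z;\A)$ which is stable under
  multiplication by $\phi\otimes\psi$ for all $\phi\in C_{c}(X)$ and
  $\psi\in C_{c}(Y)$.  If $\{F(z):F\in V\}$ is dense in $A(z)$ for every
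  $z\in Z$, then $V$ is inductively dense.
\end{lemma}

\begin{proof}
  Fix $F\in\Gamma_{c}(Z;\A)$.  Choose $\theta=\phi\otimes\psi$ with
  $0\le\theta\le1$ and $\theta F=F$, and let $K$ be the compact set
  $Z\cap\supp\theta$.  Let $\epsilon>0$.  By upper semicontinuity, $K$
  is covered by finitely many open sets, on each of which $F$ is within
  $\epsilon$ of some $F_{i}\in V$.  If $\{\theta_{i}\}\subset C(K)$ is a
  subordinate partition of unity, then
  $\|F-\sum_{i}\theta_{i}F_{i}\|\le\epsilon$ on $K$.  By the
  Stone--Weierstrass theorem, each $\theta_{i}$ can be approximated on
  $K$ by sums of functions $\phi'\otimes\psi'$.  This gives $F'\in V$
  with $\|F-F'\|\le2\epsilon$ on $K$.  Now $\theta F'$ lies in $V$, is
  supported in $K$, and is within $2\epsilon$ of $F=\theta F$
  everywhere.
\end{proof}

\begin{lemma}
  \label{lem-int}
  Let $\sigma:X\to U$ and $\pi:Y\to U$ be continuous, and let $\A$ be a
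  Banach bundle over $X$.  Let $\mu_{u}$ be Radon measures on the fibres
  $\pi^{-1}(u)$ such that $\mu(\psi)(u)=\int\psi\,d\mu_{u}$ is
  continuous in $u$ for each $\psi\in C_{c}(Y)$.  If $F$ is a compactly
  supported continuous section of the pull-back of $\A$ to
  $\{(x,y):\sigma(x)=\pi(y)\}$, then
  \[
    \mu(F)(x)=\int_{Y}F(x,y)\,d\mu_{\sigma(x)}(y)
  \]
  defines an element of $\Gamma_{c}(X;\A)$.  The map $F\mapsto\mu(F)$
  preserves inductive convergence.
\end{lemma}

\begin{proof}
  Suppose that $F$ is supported in a compact set $K_{X}\times K_{Y}$,
  and choose a nonnegative $\psi_{0}\in C_{c}(Y)$ equal to $1$ on
  $K_{Y}$.  Then $\mu(F)$ vanishes off $K_{X}$, and
  $\|\mu(F)\|_{\infty}\le\|\mu(\psi_{0})\|_{\infty}\|F\|_{\infty}$.  This
  proves the last assertion.  With Lemma~\ref{lem-dense}, it also
  reduces the continuity of $\mu(F)$ to the case $F(x,y)=\psi(y)a(x)$,
  where $\psi\in C_{c}(Y)$ and $a\in\Gamma_{c}(X;\A)$.  In that case
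  $\mu(F)=(\mu(\psi)\circ\sigma)\,a$, which is continuous.
\end{proof}

\end{document}
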